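\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\small

\title{\bf Sharp volume estimates for sections and projections of the regularizations of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $K\subset\R^n$ be a convex body with barycenter or Santal\'o point at the origin. We show that the volume radii of the $k$-dimensional projections, and of the $k$-dimensional sections, of $\conv(K,-K)$ and $K\cap(-K)$ differ by a factor of at most $Cn/k$. If the origin may be chosen after the subspace, the factor becomes $C\min\{\sqrt k,\sqrt{n/k}\}$. This determines the order of the constant in Rudelson's inequality for sections of the difference body. We also treat random subspaces and log-concave functions. All these bounds are optimal up to absolute constants, for every $n$ and $k$.
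\end{abstract}

\section{Introduction}\label{sec:1}

This article determines how far apart the two natural symmetric bodies attached to a convex body can be, when they are compared by volume on a subspace. For a convex body $K\subset\R^n$ containing the origin, these are the \emph{outer} and \emph{inner regularizations}
\[
K_{\out}=\conv(K,-K)\qquad\text{and}\qquad K_{\inn}=K\cap(-K).
\]
We write ${\rm bar}(K)$ for the barycenter of $K$, $G_{n,k}$ for the set of $k$-dimensional subspaces of $\R^n$, and $P_H$ for the orthogonal projection onto $H$. The volume radius of a $k$-dimensional set $A$ is $\vrad(A)=(\vol_k(A)/\vol_k(B_2^k))^{1/k}$. The letters $c,C$ denote positive absolute constants.

Our main result is the following.

\begin{theorem}\label{th:main}
Let $K$ be a convex body in $\R^n$ with ${\rm bar}(K)=0$ or ${\rm bar}(K^\circ)=0$. For all $1\ls k\ls n-1$ and $H\in G_{n,k}$,
\[
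\vrad(P_H(K_{\out}))\ls C\,\frac nk\,\vrad(P_H(K_{\inn}))
\qquad\text{and}\qquad
\vrad(K_{\out}\cap H)\ls C\,\frac nk\,\vrad(K_{\inn}\cap H).
\]
For every $n$ and $k$ there are $K$ and $H$, with ${\rm bar}(K)={\rm bar}(K^\circ)=0$, for which both ratios are at least $n/(2k)$.
\end{theorem}

For projections of centered bodies, Vritsiou \cite{V} obtained a factor of order $(n/k)^5(\ln(en/k))^2$. Tziotziou \cite{T} proved both inequalities with the factor $C(n/k)(\ln n)^3$. Her logarithmic term is a bound for $M(K)M^*(K)$ in the isotropic position, so Bizeul's optimal $MM^*$-estimate \cite{B} reduces it to $\ln n$. That proof projects a covering of $K_{\out}$ by $n$-dimensional balls, and a covering of a ball by translates of $K_{\inn}$. The best possible covering estimates for general bodies were found by Paouris and Pathak \cite{PP}, in a different position, and even estimates of that strength leave a factor $\ln(en/k)$. Theorem~\ref{th:main} has no logarithmic loss. That $n/k$ cannot be improved also follows from Vritsiou's computation for the simplex in \cite{V}.

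\medskip

In Theorem~\ref{th:main} one center serves all subspaces. Our second result gives the exact gain when the center is adapted to the subspace. Note that $\frac12(K-K)\subseteq(K-x)_{\out}\subseteq K-K$ for every $x\in K$, and put
\[
\varphi(n,k)=\min\big\{\sqrt k,\sqrt{n/k}\big\}\ls n^{1/4}.
\]

\begin{theorem}\label{th:center}
Let $K$ be a convex body in $\R^n$, $1\ls k\ls n-1$ and $H\in G_{n,k}$. There is $x\in{\rm int}(K)$ such that
\begin{align}
\vrad(P_H(K-K))&\ls C\varphi(n,k)\,\vrad\big(P_H((K-x)_{\inn})\big),\label{eq:center-P}\\
\vrad((K-K)\cap H)&\ls C\varphi(n,k)\,\vrad\big((K-x)_{\inn}\cap H\big).\label{eq:center-S}
\end{align}
Both estimates have the optimal order for all $n$ and $k$. Moreover,
\begin{equation}\label{eq:rudelson}
c\,\varphi(n,k)\ls\sup_{K,H}\frac{\vrad((K-K)\cap H)}{\max_{x}\vrad(K\cap(x+H))}\ls C\varphi(n,k).
\end{equation}
\end{theorem}

The ratio in \eqref{eq:rudelson} was introduced by Rudelson \cite{R}, who placed its supremum between $c\min\{\sqrt k,\sqrt{\ln(1+n/k)}\}$ and $C\min\{\sqrt k,n/k\}$. Theorem~\ref{th:center} improves both bounds and closes the gap. In particular, the worst case over $k$, which his results locate between $\sqrt{\ln n}$ and $n^{1/3}$, is $n^{1/4}$.

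\medskip

We call $K$ \emph{isotropic} if the uniform probability measure on $K$ has mean zero and identity covariance. This differs by a dilation from the volume-one convention of \cite{T}. For random subspaces, the factors $C(\ln n)^2$ for projections and $C\ln n$ for sections were obtained in \cite{T}. The correct order is smaller.

\begin{theorem}\label{th:random}
Let $K$ be an isotropic convex body in $\R^n$ and $1\ls k\ls n-1$. With probability greater than $1-e^{-k}$, a random $H\in G_{n,k}$ satisfies
\[
\max\left\{\frac{\vrad(P_H(K_{\out}))}{\vrad(P_H(K_{\inn}))},\ \frac{\vrad(K_{\out}\cap H)}{\vrad(K_{\inn}\cap H)}\right\}\ls C\sqrt{\ln(en/k)}.
\]
For the regular simplex, both ratios are at least $c\sqrt{\ln(en/k)}$ with probability at least $4/5$.
\end{theorem}

We next pass to functions. As in \cite{T}, let $\mathcal L^n$ be the class of log-concave $f:\R^n\to[0,\infty)$ with $0<\int f<\infty$, $\int xf(x)\,dx=0$ and $f(0)=\|f\|_\infty$, and let
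\[
\Delta_{\out}f(x)=\sup\big\{\sqrt{f(x_1)f(-x_2)}:x_1+x_2=2x\big\},\qquad \Delta_{\inn}f(x)=\min\{f(x),f(-x)\}.
\]
The projection of a function $g$ is $P_Hg(z)=\sup_{y\in H^\perp}g(z+y)$, for $z\in H$.

\begin{theorem}\label{th:functional}
For all $f\in\mathcal L^n$, $1\ls k\ls n-1$ and $H\in G_{n,k}$,
\[
\max\left\{\frac{\int_HP_H(\Delta_{\out}f)}{\int_HP_H(\Delta_{\inn}f)},\ \frac{\int_H\Delta_{\out}f}{\int_H\Delta_{\inn}f}\right\}^{1/k}\ls C\Big(\frac nk\Big)^2 .
\]
For each of the two ratios, the order $(n/k)^2$ is attained for all $n$ and $k$.
\end{theorem}

This removes a factor $(\ln n)^3$ from the functional inequalities of \cite{T}. It also shows that the second power of $n/k$ in them is necessary.

\medskip

All four theorems rest on one estimate. Let $w(A)=\E\sup_{x\in A}\langle x,G\rangle$ denote the Gaussian width.

\begin{theorem}\label{th:width}
Let $K$ be an isotropic convex body in $\R^n$, and let $L$ be either $(K^\circ)_{\out}$ or $\frac1nK_{\out}$. For all $1\ls k\ls n$, $H\in G_{n,k}$ and $r>0$,
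\[
w\big(P_H(L)\cap rB_2^n\big)\ls C\sqrt{\ln(2+kr^2)}.
\]
\end{theorem}

The right-hand side does not involve $n$: up to a constant, it is the classical bound for the cross-polytope $B_1^k$. For $k=n$, estimates of this form were proved by Paouris and Pathak \cite{PP} in the position of maximal Gaussian measure.

The proof of Theorem~\ref{th:width} uses Eldan's stochastic localization \cite{E} and Letwin's bound on third moments \cite{L}. The comparison of a localization martingale with a Gaussian vector comes from Eldan and Lehec \cite{EL} and from Bizeul and Klartag \cite{BK}. Counting exceptional eigenvalues to estimate truncated bodies, and reaching the polar body by an integration by parts, are both found in \cite{PP}. Here we drive the localization by a $k$-dimensional Brownian motion and force the barycenter to stay in a given subspace, so that only a $k\times k$ matrix needs to be controlled. A constraint on the barycenter was used earlier by Klartag \cite{K}, for complex-analytic sets.

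Sections~\ref{sec:2} and \ref{sec:3} list the known results that we use. Theorem~\ref{th:width} is proved in Section~\ref{sec:4}, and Theorems~\ref{th:main} and \ref{th:random} in Section~\ref{sec:5}. Theorem~\ref{th:center} requires a further argument, given in Section~\ref{sec:6}. Section~\ref{sec:7} deals with functions.

\section{Notation and background}\label{sec:2}

The Euclidean norm is $|\cdot|$, and $B_H=B_2^n\cap H$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm, and $\preceq$ is the positive semidefinite order. The letter $G$ always denotes a standard Gaussian vector. The support function of $A$ is $h_A$. If $A$ is symmetric, then $(\E h_A(G)^2)^{1/2}\ls Cw(A)$. We write $N(A,r)$ for the least number of Euclidean balls of radius $r$, centered in $A$, that cover $A$. General references are \cite{AGM,BGVV}.

If $0\in{\rm int}(K)$, then $(K_{\inn})^\circ=(K^\circ)_{\out}$. Taking polars inside $H$ therefore gives
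\begin{equation}\label{eq:duality}
(K_{\inn}\cap H)^\circ=P_H((K^\circ)_{\out}),\qquad (P_H(K_{\inn}))^\circ=(K^\circ)_{\out}\cap H.
\end{equation}

Both regularizations commute with every $T\in GL_n$. A ratio of volumes of sections is unchanged if we apply $T$ to the bodies and replace $H$ by $TH$. The same holds for projections, with $H$ replaced by $(TH^\perp)^\perp$. Thus, in statements about all subspaces, we may choose the position of $K$.

A random vector is \emph{isotropic} if it has mean zero and identity covariance. The only recent result on which our proofs depend is the following; see \cite[Theorem~1.2 and the proof of Theorem~1.1]{L}. A proof based on the work of Chen and Klartag \cite{CK} is given in \cite[Appendix~A]{B}.

\begin{theorem}[Letwin]\label{th:letwin}
Let $X$ be an isotropic log-concave random vector in $\R^n$, and set $\mathcal T(v)=\E[\langle X,v\rangle XX^T]$. Then $\|\mathcal T(v)\|_{\rm HS}^2\ls8|v|^2$ for all $v\in\R^n$.
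\end{theorem}

Let $V$ be a matrix with columns $v_1,\dots,v_k\in\R^n$. Since $\mathcal T(v)z=\mathcal T(z)v$, we have $\sum_i|\mathcal T(v_i)z|^2=\|\mathcal T(z)V\|_{\rm HS}^2\ls8\|V\|^2|z|^2$. In other words,
\begin{equation}\label{eq:third}
\sum_{i=1}^k\mathcal T(v_i)^2\preceq8\|V\|^2I.
\end{equation}

\section{Geometric inequalities}\label{sec:3}

We first record four classical volume inequalities.

\begin{theorem}\label{th:classical}
Let $A$ be a convex body in $\R^k$.
\begin{itemize}
\item[{\rm(i)}] {\rm(Bourgain--Milman \cite{BM})} If $0\in{\rm int}(A)$, then $\vrad(A)\vrad(A^\circ)\gr c$.
\item[{\rm(ii)}] {\rm(Rogers--Shephard \cite{RS})} $\vrad(A-A)\ls4\vrad(A)$.
\item[{\rm(iii)}] {\rm(Milman--Pajor \cite{MP})} If ${\rm bar}(A)=0$, then $\vrad(A_{\inn})\gr\frac12\vrad(A)$.
\item[{\rm(iv)}] {\rm(Busemann--Petty \cite{P})} If $X$ is uniform on $A$ and $h_Z(v)=\E|\langle X,v\rangle|$, then $\vrad(Z)\gr c\vrad(A)/\sqrt k$.
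\end{itemize}
\end{theorem}

\begin{theorem}[Rudelson \cite{R}]\label{th:rud}
For every convex body $K\subset\R^n$ and $H\in G_{n,k}$,
\[
\vrad((K-K)\cap H)\ls C\sqrt k\,\max_x\vrad(K\cap(x+H)).
\]
\end{theorem}

The next two facts are needed only for Theorem~\ref{th:random}.

\begin{theorem}\label{th:rand-facts}
{\rm(i) (V.~Milman; see \cite[Section~5.7]{AGM})} If $A\subseteq rB_2^n$ is a symmetric convex body, then with probability at least $1-e^{-3k}$ a random $H\in G_{n,k}$ satisfies $P_H(A)\subseteq Cn^{-1/2}(w(A)+r\sqrt k)B_H$.

{\rm(ii) (Gluskin \cite{G})} If $m\gr Ck$ and $g_1,\dots,g_m$ are independent standard Gaussian vectors in $\R^k$, then $\conv\{\pm g_i\}\supseteq c\sqrt{\ln(m/k)}\,B_2^k$ with probability at least $9/10$.
\end{theorem}

We pass from local widths to covering numbers by a standard iteration of Sudakov's inequality (compare \cite{PP}).

\begin{lemma}\label{lem:sudakov}
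Let $A\subset\R^k$ be compact, and put $\omega(\rho)=\sup_{z\in A}w(A\cap(z+\rho B_2^k))$. For every $r>0$,
\[
\ln N(A,r)\ls C\sum_{j\gr1}\frac{\omega(2^jr)^2}{(2^jr)^2}.
\]
\end{lemma}

\begin{proof}
Let $z\in A$. By Sudakov's inequality, a maximal $\rho$-separated subset of $A\cap(z+2\rho B_2^k)$ has at most $\exp(C\omega(2\rho)^2/\rho^2)$ points. Hence $\ln N(A,\rho)\ls\ln N(A,2\rho)+C\omega(2\rho)^2/\rho^2$. Sum over $\rho=r,2r,4r,\dots$, noting that $N(A,\rho)=1$ for large $\rho$.
\end{proof}

\section{Covering numbers of projections of isotropic convex bodies}\label{sec:4}

Let $\mu$ be a compactly supported isotropic log-concave probability measure on $\R^d$, and let $J:\R^k\to\R^d$ be a linear isometry. For $\theta\in\R^d$ and a symmetric $d\times d$ matrix $\Omega$, let $p$ be the probability density with respect to $\mu$ that is proportional to $\exp(\langle\theta,x\rangle-\frac12\langle\Omega x,x\rangle)$. The mean $a$ and covariance $A$ of $p\,d\mu$ are smooth functions of $(\theta,\Omega)$, and $A$ is positive definite.

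Fix a smooth $q:\R\to[0,1]$ that equals $1$ on $[\frac12,2]$ and vanishes outside $[\frac13,3]$. Define
\[
M=J^TA^{-1}J,\qquad Q=q(M),\qquad \Gamma=A^{-1}JQ.
\]
With $W$ a standard Brownian motion in $\R^k$, consider
\begin{equation}\label{eq:sde}
d\theta_t=\Gamma_t\,dW_t+\Gamma_t\Gamma_t^Ta_t\,dt,\qquad d\Omega_t=\Gamma_t\Gamma_t^T\,dt,\qquad\theta_0=0,\quad\Omega_0=0.
\end{equation}
The coefficients are locally Lipschitz, so there is a unique solution up to an explosion time. Since $\Omega_t\succeq0$, the measure $p_t\,d\mu$ is log-concave. It\^o's formula gives the usual identities
\begin{equation}\label{eq:ito}
dp_t(x)=p_t(x)\langle x-a_t,\Gamma_t\,dW_t\rangle,\qquad da_t=A_t\Gamma_t\,dW_t=JQ_t\,dW_t.
\end{equation}
In particular, $a_t$ stays in the range of $J$. Let $m_t$ be the number of eigenvalues of $M_t$ outside $[\frac12,2]$.

\begin{lemma}\label{lem:eigen}
The solution of \eqref{eq:sde} exists for all $t\gr0$, and $\E m_t\ls2k\,e^{-1/(432t)}$ for $0<t\ls\frac1{84}$.
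\end{lemma}

\begin{proof}
We omit the index $t$. Put $U=A^{-1/2}J$ and $V=UQ=A^{1/2}\Gamma$. Then $U^TU=M$ and $V^TV=QMQ\preceq3I$. Let $T_i=\mathcal T(v_i)$, where the $v_i$ are the columns of $V$ and $\mathcal T$ is associated with the isotropic vector $A^{-1/2}(X-a)$, $X\sim p\,d\mu$. By \eqref{eq:third}, $\sum_iT_i^2\preceq24I$. From \eqref{eq:ito} we get
\[
dA=A^{1/2}\Big(\sum_iT_i\,dW^i-VV^Tdt\Big)A^{1/2},
\]
and hence
\begin{equation}\label{eq:inverse}
d(A^{-1})=A^{-1/2}\Big(-\sum_iT_i\,dW^i+D\,dt\Big)A^{-1/2},\qquad 0\preceq D:=VV^T+\sum_iT_i^2\preceq27I.
\end{equation}
Thus $e^{-27t}\Tr A_t^{-1}$ is a nonnegative local supermartingale up to the explosion time, and its supremum is almost surely finite. Also, $a_t$ lies in the support of $\mu$. The coefficients of \eqref{eq:sde} are therefore bounded along almost every path on bounded time intervals, which rules out explosion.

By \eqref{eq:inverse}, $dM=-\sum_iU^TT_iU\,dW^i+U^TDU\,dt$. For $R=(I+M)^{-1}$ this gives $dR=\sum_iS_i\,dW^i+F\,dt$, where
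\[
S_i=RU^TT_iUR,\qquad F=RU^T\Big(\sum_iT_iURU^TT_i-D\Big)UR.
\]
We have $\|UR\|^2=\|RMR\|\ls\frac14$ and $0\preceq URU^T\preceq I$. Consequently,
\[
\sum_iS_i^2\preceq\tfrac14\cdot\tfrac14\cdot24\,I=\tfrac32I,\qquad\|F\|\ls\tfrac{27}4<7.
\]

Let $Z_t=\sum_i\int_0^tS_i\,dW^i$. For $t\ls\frac1{84}$ we have $\|R_t-\frac12I-Z_t\|\ls\frac1{12}$; in particular, $Z_t$ is bounded. An eigenvalue of $M_t$ outside $[\frac12,2]$ corresponds to an eigenvalue of $R_t-\frac12I$ of modulus greater than $\frac16$. By Weyl's inequalities, $Z_t$ has at least $m_t$ eigenvalues of modulus greater than $\frac1{12}$.

For symmetric matrices $Z$ and $S$ one has $\frac{d^2}{ds^2}\big|_{s=0}\Tr e^{Z+sS}\ls\Tr(e^ZS^2)$. Indeed, in an eigenbasis of $Z$ this follows from $\frac{e^u-e^v}{u-v}\ls\frac{e^u+e^v}2$. It\^o's formula and Gronwall's lemma now give $\E\Tr e^{\pm\beta Z_t}\ls ke^{3\beta^2t/4}$ for $\beta>0$. Therefore
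\[
\E m_t\ls2k\exp\big(-\beta/12+3\beta^2t/4\big),
\]
and we take $\beta=1/(18t)$.
\end{proof}

The next lemma is a variant of the comparison principles in \cite{EL,BK,PP}.

\begin{lemma}\label{lem:compare}
Let $Y_t=\int_0^t\Sigma_s\,dW_s$, where $\Sigma$ is a bounded progressively measurable $k\times k$ matrix process. Suppose that $\Sigma_s$ has at most $m_s$ singular values smaller than $\frac13$, and that $\E m_s\ls m$ for $s\ls t$. For every convex body $E\subset\R^k$ containing $0$ and every $r>0$,
\[
w(E\cap rB_2^k)\ls\frac3{\sqrt t}\,\E h_E(Y_t)+r\sqrt m.
\]
\end{lemma}

\begin{proof}
For $\lambda>0$, let $\Phi(y)=\max_{x\in E}\{\langle x,y\rangle-|x|^2/(2\lambda)\}$. This function is convex, its gradient is bounded and $\lambda$-Lipschitz, and
\[
h_{E\cap rB_2^k}-\frac{r^2}{2\lambda}\ls\Phi\ls h_E.
\]
The function $u(s,y)=\E\Phi(y+\frac13\sqrt{t-s}\,G)$ satisfies $\partial_su=-\frac1{18}\Delta u$ and $0\preceq\nabla^2u\preceq\lambda I$. By It\^o's formula,
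\[
\E\Phi(Y_t)-u(0,0)=\frac12\,\E\int_0^t\Tr\Big[\nabla^2u(s,Y_s)\big(\Sigma_s\Sigma_s^T-\tfrac19I\big)\Big]ds\gr-\frac{\lambda tm}{18}.
\]
Hence $\frac{\sqrt t}3w(E\cap rB_2^k)\ls\E h_E(Y_t)+\frac{r^2}{2\lambda}+\frac{\lambda tm}{18}$. Taking the infimum over $\lambda$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:width}$]
Identify $H$ with $\R^k$ and put $E=P_H(L)$. In each of the two cases we construct, for $t\ls\frac1{84}$, a martingale as in Lemma~\ref{lem:compare}, with $m_s$ as in Lemma~\ref{lem:eigen}, such that
\begin{equation}\label{eq:goal}
\E h_E(Y_t)\ls2\sqrt2.
\end{equation}
This suffices. Indeed, if $1/t=432\ln(2+kr^2)$, then $t\ls\frac1{84}$ and we may take $m=2k/(2+kr^2)$, for which $r\sqrt m\ls\sqrt2$.

\smallskip
\noindent\emph{The case $L=(K^\circ)_{\out}$.} Let $\mu$ be uniform on the isotropic body $K\times K\subset\R^{2n}$, and let $Jv=(v,-v)/\sqrt2$ for $v\in H$. Put $Y_t=\int_0^tQ_s\,dW_s$. At most $m_s$ singular values of $Q_s$ differ from $1$. By \eqref{eq:ito}, $JY_t=a_t\in K\times K$, that is, $Y_t\in\sqrt2\,(K_{\inn}\cap H)$. By \eqref{eq:duality}, $h_E(Y_t)\ls\sqrt2$.

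\smallskip
\noindent\emph{The case $L=\frac1nK_{\out}$.} Let $X,X'$ be independent and uniform on $K$, and let $\mu$ be the law of $P_H(X-X')/\sqrt2$. This measure is isotropic and log-concave on $H$, with support $S=P_H(K-K)/\sqrt2$. Its density $g$ is Lipschitz on $H$, because it is a rescaled marginal of the compactly supported Lipschitz function $z\mapsto\vol_n(K\cap(K+z))$.

By Brunn's theorem for $K\times K$, the function $g^{1/(2n-k)}$ is concave on $S$. Its tangent affine function at a point of differentiability $z\in{\rm int}(S)$ is therefore nonnegative on $S$. This says that
\[
h_S(-\nabla g(z))\ls(2n-k)g(z)-\langle\nabla g(z),z\rangle.
\]
Integrating, we find $\int h_S(-\nabla g)\ls(2n-k)+k=2n$.

Run \eqref{eq:sde} with $d=k$ and $J=I$, and set
\[
Y_t=\theta_t-\Omega_ta_t=\int g\,\nabla p_t=-\int p_t\,\nabla g.
\]
Each $p_t(z)$ is a nonnegative local martingale, so $\E p_t(z)\ls1$. The sublinearity of $h_S$ gives $\E h_S(Y_t)\ls2n$. Since $K_{\out}\subseteq K-K$, we have $E\subseteq\frac{\sqrt2}nS$, and \eqref{eq:goal} follows.

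It remains to check the singular values. Here $\Gamma=MQ$, so $\|\Gamma\|\ls3$ and $\|\Omega_t\|\ls9t<\frac16$. By \eqref{eq:sde} and \eqref{eq:ito},
\[
dY_t=(M_t-\Omega_t)Q_t\,dW_t.
\]
On the spectral subspace of $M_t$ for $[\frac12,2]$, which has codimension $m_t$, we have $|(M_t-\Omega_t)Q_tv|\gr(\frac12-\frac16)|v|=\frac13|v|$, as required.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $K$ and $L$ be as in Theorem~$\ref{th:width}$. For all $1\ls k\ls n$, $H\in G_{n,k}$ and $r>0$,
\[
\ln N(P_H(L),r)\ls\frac{C\ln(2+kr^2)}{r^2}\qquad\text{and}\qquad\vrad(P_H(L))\ls\frac C{\sqrt k}.
\]
\end{proposition}

\begin{proof}
The body $E=P_H(L)$ is symmetric, so $E\cap(z+\rho B_H)\subseteq z+2(E\cap\rho B_H)$ for $z\in E$. Apply Lemma~\ref{lem:sudakov} and Theorem~\ref{th:width}, using $\ln(2+4^jkr^2)\ls(2j+1)\ln(2+kr^2)$. This gives the first estimate. For $r=1/\sqrt k$ it shows that $e^{Ck}$ balls of radius $1/\sqrt k$ cover $E$, which gives the second.
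\end{proof}

\section{Projections and sections of the two regularizations}\label{sec:5}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
We may assume that $K$ or $K^\circ$ is isotropic. In either case, Proposition~\ref{prop:cover}, applied to that body, gives
\[
\vrad(P_H(K_{\out}))\,\vrad\big(P_H((K^\circ)_{\out})\big)\ls\frac{Cn}k.
\]
By \eqref{eq:duality} and the Bourgain--Milman inequality,
\[
\vrad(P_H(K_{\out}))\ls\frac{Cn}k\,\vrad(K_{\inn}\cap H).
\]
Both inequalities follow, because $A\cap H\subseteq P_H(A)$ for every set $A$.

For the lower bound, let $m=\lfloor n/k\rfloor$, and let $S\subset\R^m$ be a regular simplex centered at $0$ with a vertex at $me_1$. Its section by $\R e_1$ and its projection onto $\R e_1$ both equal $[-1,m]$. Let $K=S^k\times[-1,1]^{n-mk}$, and let $H$ be the product of the $k$ copies of $\R e_1$. The origin is the only point fixed by all linear isometries of $K$, so ${\rm bar}(K)={\rm bar}(K^\circ)=0$. Moreover,
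\[
P_H(K_{\inn})\subseteq[-1,1]^k,\qquad K_{\out}\cap H\supseteq\tfrac12(K-K)\cap H\supseteq\tfrac{m+1}2[-1,1]^k.
\]
Both ratios are thus at least $(m+1)/2\gr n/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:random}$]
Let $L$ be either body of Theorem~\ref{th:width}. Put $b=\ln(en/k)$, $r=\sqrt{b/k}$ and $L_r=L\cap rB_2^n$, and note that $\ln(2+nr^2)\ls2b$. We use Theorem~\ref{th:width} and Proposition~\ref{prop:cover} with the subspace $\R^n$. They show that $w(L_r)\ls C\sqrt b$, that $e^{Ck}$ translates of $2L_r$ cover $L$, and that $\vrad(L)\ls C/\sqrt n$.

By Theorem~\ref{th:rand-facts}(i), with probability at least $1-e^{-3k}$,
\begin{equation}\label{eq:rand1}
\vrad(P_H(L))\ls C\vrad(P_H(L_r))\ls C\sqrt{b/n}.
\end{equation}
Polar integration and H\"older's inequality give $\E\vrad(L\cap H)^k\ls\vrad(L)^k$. By Markov's inequality, with probability at least $1-e^{-3k}$,
\begin{equation}\label{eq:rand2}
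\vrad(L\cap H)\ls C/\sqrt n.
\end{equation}
So \eqref{eq:rand1} and \eqref{eq:rand2} hold for both choices of $L$ with probability at least $1-4e^{-3k}>1-e^{-k}$. On this event, \eqref{eq:duality} and the Bourgain--Milman inequality yield
\begin{align*}
\vrad(P_H(K_{\out}))&\ls C\sqrt{nb},&\vrad(P_H(K_{\inn}))&\gr c\sqrt n,\\
\vrad(K_{\out}\cap H)&\ls C\sqrt n,&\vrad(K_{\inn}\cap H)&\gr c\sqrt{n/b}.
\end{align*}
This proves the upper bound.

For the lower bound we may assume that $n/k$ is large, since the ratios are at least $1$. Realize the simplex as $S=\{x\in E:x_i\gr-1\text{ for all }i\}$, where $E=\{x\in\R^{n+1}:\sum x_i=0\}$. Then $S_{\inn}\subseteq\sqrt{n+1}\,B_E$, and $S_{\out}$ contains the orthogonal vectors $\frac{n+1}2(e_{2i-1}-e_{2i})$, $i\ls(n+1)/2$.

Write $H=(\ker\mathcal G)^\perp$, where $\mathcal G:E\to\R^k$ is a standard Gaussian operator. We have $\|\mathcal G\|\ls C\sqrt n$ with probability at least $9/10$. Together with Theorem~\ref{th:rand-facts}(ii), this shows that with probability at least $4/5$,
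\[
P_H(S_{\out})\supseteq c\sqrt{nb}\,B_H\supseteq c'\sqrt b\,P_H(S_{\inn}).
\]
Since $S^\circ=-S/(n+1)$, taking polars gives $S_{\out}\cap H\supseteq c'\sqrt b\,(S_{\inn}\cap H)$.
\end{proof}

\section{Regularizations about a center adapted to the subspace}\label{sec:6}

In this section $K$ is isotropic, $L$ is one of the two bodies of Theorem~\ref{th:width}, and $G$ is a standard Gaussian vector in $\R^k$, where $k\ls n$. For a bounded measurable map $y$ from $\R^k$ to a Euclidean space, put
\[
\E y=\E y(G),\qquad\Var(y)=\E|y(G)-\E y|^2,\qquad[y]=\E\big[y(G)G^T\big].
\]
Thus $[y]$ is the matrix of the linear term in the Hermite expansion of $y$. We shall find maps into $K$, and into a polar body, that have small variance and whose linear terms capture the volumes in Theorem~\ref{th:center}. We then evaluate them at two weakly correlated Gaussian vectors.

The first lemma improves on the Gaussian Poincar\'e inequality for maps into $L$.

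\begin{lemma}\label{lem:lip}
If $y:\R^k\to L$ is $\ell$-Lipschitz, then $\Var(y)\ls C\sqrt k\,\ell^{3/2}$. The same holds for maps into $L\times L$.
\end{lemma}

\begin{proof}
The second claim follows from the first by adding variances. Put $b=k\ell$; we must show that $k\Var(y)\ls Cb^{3/2}$. The Poincar\'e inequality gives $k\Var(y)\ls b^2$, so we may assume $b\gr1$.

For $\sigma>0$ let $y_\sigma(g)=\E y(g+\sigma G)$, and put $r=\ell\sigma\sqrt k$. Then $|y-y_\sigma|\ls r$. Fix $g$ and set $\Delta=y(g+\sigma G)-y(g)$. The derivative of $y_\sigma$ at $g$ is $D=\sigma^{-1}\E[\Delta G^T]$, and $\|D\|\ls\ell$. Write $D=O(D^TD)^{1/2}$, where $O$ is an isometry of $\R^k$ onto some $F\in G_{n,k}$. Since $\Delta\in2L$ and $|\Delta|\ls\ell\sigma|G|$,
\[
P_F\Delta\in\max\{2,|G|/\sqrt k\}\,\big(P_F(L)\cap rB_F\big).
\]
The Cauchy--Schwarz inequality and Theorem~\ref{th:width} give
\[
\|D\|_{\rm HS}^2\ls\ell\,\Tr\big((D^TD)^{1/2}\big)=\frac\ell\sigma\,\E\langle P_F\Delta,OG\rangle\ls\frac{C\ell}\sigma\sqrt{\ln(2+b^2\sigma^2)}.
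\]
This bound is uniform in $g$. Applying the Poincar\'e inequality to $y_\sigma$, we get
\[
k\Var(y)\ls2kr^2+2k\Var(y_\sigma)\ls2b^2\sigma^2+\frac{Cb}\sigma\sqrt{\ln(2+b^2\sigma^2)}.
\]
For $\sigma=b^{-1/4}$ the right-hand side is at most $Cb^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $D$ be a compact convex subset of $L$ or of $L\times L$. Let $T$ be a linear map into $\R^k$ such that $TD$ has nonempty interior. Then there is a measurable $y:\R^k\to D$ with
\[
\Var(y)\ls\frac1k\qquad\text{and}\qquad|\det(T[y])|^{1/k}\gr\frac c{\sqrt k}\,\vrad(TD).
\]
\end{lemma}

\begin{proof}
The measurable maps $y:\R^k\to D$ with $\Var(y)\ls1/k$ form a convex, weakly compact subset of the Gaussian $L_2$ space. Hence the corresponding matrices $T[y]$ form a compact convex set $\mathcal M$. This set contains a positive multiple of the identity. To see this, take $y(g)=z+\varepsilon T'g/|g|$, where $z$ is in the relative interior of $D$, $T'$ is a right inverse of $T$ with values in the span of $D-D$, and $\varepsilon$ is small.

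We first prove that
\begin{equation}\label{eq:urysohn}
\beta(T):=\max_{M\in\mathcal M}\Tr M\gr c\sqrt k\,\vrad(TD).
\end{equation}
By rescaling $T$, assume that $\beta(T)=k$. Contracting an arbitrary measurable $y:\R^k\to D$ towards its mean, we see that
\begin{equation}\label{eq:contract}
\E\langle Ty(G),G\rangle\ls k\max\big\{1,\sqrt{k\Var(y)}\big\}\ls k+k^2\Var(y).
\end{equation}
Fix $\alpha>0$, and for $\lambda\gr0$ define
\[
\Theta(\lambda)=\max_{z\in D}\ \E\max_{v\in D}\big\{\langle Tv,G\rangle-\alpha|T(v-z)|^2-\lambda|v-z|^2\big\}.
\]
The function $\Theta$ is continuous, and $\Theta(k^2)\ls k$ by \eqref{eq:contract}.

Given $\lambda>0$, fix an optimal $z$, and let $y(g)$ be the unique inner maximizer when $G=g$. Put $\delta=y(g)-y(g')$. Adding the first-order optimality conditions at $g$ and $g'$ gives
\[
\langle T\delta,g-g'\rangle\gr2\alpha|T\delta|^2+2\lambda|\delta|^2\gr4\sqrt{\alpha\lambda}\,|T\delta|\,|\delta|.
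\]
If $T\delta=0$, the first inequality forces $\delta=0$. Hence $y$ is Lipschitz with constant $1/(4\sqrt{\alpha\lambda})$. Test $\Theta(2\lambda)$ with the center $\E y$ and with $v=y(G)$. By Lemma~\ref{lem:lip},
\begin{align*}
\Theta(2\lambda)&\gr\E\langle Ty(G),G\rangle-\alpha\Var(Ty)-2\lambda\Var(y)\\
&\gr\Theta(\lambda)-\lambda\Var(y)\gr\Theta(\lambda)-C\sqrt k\,\alpha^{-3/4}\lambda^{1/4}.
\end{align*}
Summing over $\lambda=2^{-j}k^2$, $j\gr1$, we obtain $\Theta(0)\ls k+Ck\alpha^{-3/4}$.

Now let $z\in D$ and $s\gr1$, and choose $\alpha=s^{-8/7}$. Then
\[
w\big(TD\cap(Tz+s\sqrt k\,B_2^k)\big)\ls\Theta(0)+\alpha s^2k\ls Cks^{6/7}.
\]
Lemma~\ref{lem:sudakov} gives $\ln N(TD,\sqrt k)\ls Ck\sum_{j\gr1}2^{-2j/7}\ls C'k$. So $\vrad(TD)\ls C\sqrt k$, which is \eqref{eq:urysohn}.

We finish with Lewis' determinant argument \cite{Le}. Let $M_0$ maximize the determinant on $\mathcal M$; then $\det M_0>0$. Differentiating along segments of $\mathcal M$ gives $\Tr(M_0^{-1}M)\ls k$ for all $M\in\mathcal M$. By \eqref{eq:urysohn}, applied to $M_0^{-1}T$,
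\[
k\gr\beta(M_0^{-1}T)\gr c\sqrt k\,(\det M_0)^{-1/k}\vrad(TD).
\]
Any admissible $y$ with $T[y]=M_0$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:two}
Let $D\subseteq L$ be a convex body in $\R^n$, and identify $H\in G_{n,k}$ with $\R^k$. Each of the following holds for some measurable $y:\R^k\to D$ with $\Var(y)\ls1/k$:
\begin{itemize}
\item[{\rm(a)}] $|\det(P_H[y])|^{1/k}\gr c\vrad(P_H(D))/\sqrt k$;
\item[{\rm(b)}] the range of $[y]$ lies in $H$, and $|\det(P_H[y])|^{1/k}\gr c\vrad((D-D)\cap H)/\sqrt k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:select} with $T=P_H$. For (b), apply that lemma to the set $\{(v',v'')\in D\times D:v'-v''\in H\}$ and the map $T(v',v'')=P_H(v'-v'')$. The image of this set is $(D-D)\cap H$. If $(y',y'')$ is the resulting map, put $y(g)=\frac12(y'(g)+y''(-g))$. Then $y$ takes values in $D$, $\Var(y)\ls1/k$, and $[y]=\frac12[y'-y'']$.
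\end{proof}

\begin{lemma}\label{lem:pair}
Let $y:\R^k\to K$ satisfy $\Var(y)\ls n^2/k$, and put $x=\frac12\E y$. Let $\xi:\R^k\to(K-x)^\circ$ satisfy $\Var(\xi)\ls4/k$. If the range of $[y]$ or of $[\xi]$ lies in $H$, then
\[
k\,\big|\det(P_H[y])\det(P_H[\xi])\big|^{1/k}\ls4\sqrt{n/k}.
\]
\end{lemma}

\begin{proof}
Replacing $\xi(g)$ by $\xi(Og)$, with $O$ orthogonal, replaces $[\xi]$ by $[\xi]O$. We may thus assume that the matrix $\Lambda=[y]^T[\xi]=(P_H[y])^T(P_H[\xi])$ is positive semidefinite.

Since $\frac12(y(g)-\E y)=\frac12y(g)-x\in K-x$, we have $\langle y(g)-\E y,\xi(g')\rangle\ls2$ for all $g,g'$. Let $0<\rho\ls1$ and $G_\rho=\rho G+\sqrt{1-\rho^2}\,G'$, with $G'$ an independent copy of $G$. Denote by $y_j,\xi_j$ the Hermite components of degree $j$. Then
\begin{align*}
2\gr\E\langle y(G)-\E y,\xi(G_\rho)\rangle&=\sum_{j\gr1}\rho^j\,\E\langle y_j(G),\xi_j(G)\rangle\\
&\gr\rho\Tr\Lambda-\rho^2\sqrt{\Var(y)\Var(\xi)}\gr\rho\Tr\Lambda-\frac{2\rho^2n}k.
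\end{align*}
For $\rho=\sqrt{k/n}$ this gives $\Tr\Lambda\ls4\sqrt{n/k}$. Finally, $k(\det\Lambda)^{1/k}\ls\Tr\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:center}$]
It is enough to find $x_1\in K$ for \eqref{eq:center-P} and $x_2\in K$ for \eqref{eq:center-S}. Indeed, if $x_3\in{\rm int}(K)$, then $x=\frac13(x_1+x_2+x_3)$ is an interior point and $K-x\supseteq\frac13(K-x_i)$. Each of these two problems is affinely invariant, so we assume that $K$ is isotropic.

For $x\in\frac12K$ we have $K-x\supseteq\frac12K$, hence $\frac12(K-x)^\circ\subseteq(K^\circ)_{\out}$. So Lemma~\ref{lem:two} applies both to $\frac1nK$ and to $\frac12(K-x)^\circ$. After rescaling, it yields maps into $K$ and $(K-x)^\circ$ with the variances required in Lemma~\ref{lem:pair}.

\smallskip
\noindent\emph{Sections.} Choose $y:\R^k\to K$ by (b), put $x=\frac12\E y$, and choose $\xi:\R^k\to(K-x)^\circ$ by (a). Lemma~\ref{lem:pair} gives
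\[
\vrad((K-K)\cap H)\,\vrad\big(P_H((K-x)^\circ)\big)\ls C\sqrt{n/k}.
\]
The second body is the polar of $(K-x)\cap H$. By the Bourgain--Milman inequality,
\[
\vrad((K-K)\cap H)\ls C\sqrt{n/k}\,\vrad(K\cap(x+H)).
\]
Together with Theorem~\ref{th:rud}, this is the upper bound in \eqref{eq:rudelson}. By Theorem~\ref{th:classical}(iii), \eqref{eq:center-S} holds at the barycenter $x_2$ of a largest section of $K$ parallel to $H$.

\smallskip
\noindent\emph{Projections.} Now choose $y$ by (a), put $x=\frac12\E y$, and choose $\xi$ by (b). Since $A_{\out}\subseteq A-A$ when $0\in A$, Lemma~\ref{lem:pair} gives
\[
\vrad(P_H(K))\,\vrad\big(((K-x)^\circ)_{\out}\cap H\big)\ls C\sqrt{n/k}.
\]
By \eqref{eq:duality} and Theorem~\ref{th:classical}(i),(ii), this is \eqref{eq:center-P} with the factor $C\sqrt{n/k}$.

For the factor $C\sqrt k$, translate $K$ so that $P_H(K)$ is centered. Let $X$ be uniform on $P_H(K)$, let $Y\in K$ be a measurable lift with $P_HY=X$, and put $x=\E Y$. If $\psi$ is a random variable with $|\psi|\ls\frac12$, then $1\pm(\psi-\E\psi)$ are probability densities. Hence $\E[(\psi-\E\psi)Y]\in(K-x)_{\inn}$, and the projection of this vector is $\E[\psi X]$. It follows that $P_H((K-x)_{\inn})\supseteq\frac12Z$, where $h_Z(v)=\E|\langle X,v\rangle|$. Theorem~\ref{th:classical}(ii),(iv) now gives the factor $C\sqrt k$.

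\smallskip
\noindent\emph{Optimality.} The ratios in question are at least $1$, so assume $n\gr2k$. For $d\gr1$ consider
\[
K_d=\big\{(u,\Sigma):u\in\R^d,\ \Sigma\text{ a symmetric }d\times d\text{ matrix},\ uu^T\preceq\Sigma,\ \Tr\Sigma\ls1\big\}.
\]
This is a convex body of dimension $d(d+3)/2$. Let $H_d=\R^d\times\{0\}$. The points $(\pm u,uu^T)$ with $|u|\ls1$ show that $(K_d-K_d)\cap H_d\supseteq2B_2^d$.

Fix $x=(u_0,\Sigma)\in K_d$. The section $K_d\cap(x+H_d)$ is a translate of $\Sigma^{1/2}B_2^d$, whose volume radius is $(\det\Sigma)^{1/(2d)}\ls d^{-1/2}$. If $(u,S)\in(K_d-x)_{\inn}$, then adding the two inequalities $(u_0\pm u)(u_0\pm u)^T\preceq\Sigma\pm S$ gives $uu^T\preceq\Sigma$. So $P_{H_d}((K_d-x)_{\inn})\subseteq\Sigma^{1/2}B_2^d$ as well.

Now let $d=\min\{k,\lfloor n/(2k)\rfloor\}$, so that $d\gr\varphi(n,k)^2/4$. Split $k$ into $\lceil k/d\rceil$ integers $d_i$ that differ by at most one. Then $d/4\ls d_i\ls d$ and $\sum_id_i(d_i+3)/2\ls2kd\ls n$. Let $K$ be the product of the bodies $K_{d_i}$ and a cube of the remaining dimension, and let $H$ be the product of the $H_{d_i}$. For every $x\in K$, the ratios in \eqref{eq:center-P}, \eqref{eq:center-S} and \eqref{eq:rudelson} are at least $2\min_i\sqrt{d_i}\gr\sqrt d\gr\varphi(n,k)/2$.
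\end{proof}

\section{Functional inequalities}\label{sec:7}

Let $f\in\mathcal L^n$ with $f(0)=1$. Following \cite{T}, we pass to K.~Ball's body $K=K_{n+1}(f)$, whose radial function is given by
\[
\rho_K(\xi)^{n+1}=(n+1)\int_0^\infty r^nf(r\xi)\,dr.
\]
It is a convex body, and it is centered because $f$ is; see \cite{Ba} and \cite[Section~2.5]{BGVV}. We compare it with the level sets $R_t=\{f\gr e^{-t}\}$, as in \cite{KM,T}. By log-concavity, $R_t\subseteq(t/s)R_s$ for $0<s\ls t$.

\begin{lemma}\label{lem:ball}
We have $R_n\subseteq eK$ and $K\subseteq2R_n$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the radial function of $R_n$ at $\xi$. Then $e^{-n}\ls f(r\xi)\ls1$ for $r<\varrho$, and $f(r\xi)\ls e^{-nr/\varrho}$ for $r>\varrho$. Therefore
\[
e^{-n}\varrho^{n+1}\ls\rho_K(\xi)^{n+1}\ls\Big(1+\frac{(n+1)!}{n^{n+1}}\Big)\varrho^{n+1}\ls3\varrho^{n+1},
\]
and the inclusions follow.
\end{proof}

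\begin{proof}[Proof of Theorem~$\ref{th:functional}$]
We may assume $f(0)=1$. We have $\Delta_{\inn}f\gr e^{-k}$ on $(R_k)_{\inn}$, and this set contains $\frac k{2n}K_{\inn}$. Hence
\[
\int_H\Delta_{\inn}f\gr\Big(\frac k{2en}\Big)^k\vol_k(K_{\inn}\cap H).
\]
Since $f\ls1$, we also have $\{\Delta_{\out}f>e^{-t}\}\subseteq\frac12(R_{2t}-R_{2t})\subseteq e\max\{1,2t/n\}K_{\out}$. Using $k!\ls n^k$, we get
\[
\int_H\Delta_{\out}f\ls e^k\vol_k(K_{\out}\cap H)\int_0^\infty\big(1+(2t/n)^k\big)e^{-t}\,dt\ls(3e)^k\vol_k(K_{\out}\cap H).
\]
Projecting the same inclusions gives the corresponding bounds for $P_H(\Delta_{\inn}f)$ and $P_H(\Delta_{\out}f)$, in terms of $P_H(K_{\inn})$ and $P_H(K_{\out})$. Theorem~\ref{th:main} now gives both upper bounds.

For the lower bound we may assume $n\gr5k$. Put $m=\lfloor n/k\rfloor-1$, so that $m\gr4$ and $m\gr n/(2k)$. For $a>0$, define a log-concave function on $\R\times\R^m$ by
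\[
\psi(s,y)=\exp\big(-\max\{-s,\,m|y|/2\}\big)\quad\text{if }|y|\ls1\text{ and }s\ls a(1-|y|),
\]
and $\psi=0$ elsewhere. Then $\psi\ls\min\{1,e^s\}$, and $\psi=1$ on $[0,a]\times\{0\}$. If $|y|=r\ls1$ and $b=mr/2$, then
\[
\int_\R s\,\psi(s,y)\,ds=\tfrac12e^{-b}\big(a^2(1-r)^2-b^2-2b-2\big).
\]
Regard $r$ as a random variable on $[0,1]$ with density proportional to $r^{m-1}e^{-mr/2}$. Then $\psi$ is centered if we choose
\[
a^2=\frac{\E(b^2+2b+2)}{\E(1-r)^2}.
\]
The logarithmic derivative of this density is at least $m/2-1\gr m/4$. Hence $\E r\gr\frac12$, and $1-r$ is stochastically dominated by an exponential variable of rate $m/4$. Thus $\E b^2\gr m^2/16$ and $\E(1-r)^2\ls32/m^2$, so that $a\gr m^2/23$.

Let $f$ be the product of $\psi(s_1,y_1),\dots,\psi(s_k,y_k)$ and the indicator of $[-1,1]^{n-k(m+1)}$. Let $H$ be the space of the coordinates $s_1,\dots,s_k$. Then $f\in\mathcal L^n$, and $\Delta_{\out}f=1$ on $[-a/2,a/2]^k\subset H$. On the other hand, at every point of $\R^n$,
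\[
\Delta_{\inn}f(x)\ls\sqrt{f(x)f(-x)}\ls\exp\Big(-\frac12\sum_{i=1}^k|s_i|\Big).
\]
Therefore
\[
\int_HP_H(\Delta_{\out}f)\gr\int_H\Delta_{\out}f\gr a^k,\qquad\int_H\Delta_{\inn}f\ls\int_HP_H(\Delta_{\inn}f)\ls4^k.
\]
The $k$-th roots of both ratios are at least $a/4\gr c(n/k)^2$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{AGM} S.~Artstein-Avidan, A.~Giannopoulos and V.~D.~Milman, \emph{Asymptotic Geometric Analysis, Part I}, Math. Surveys Monogr. 202, Amer. Math. Soc., 2015.
\bibitem{Ba} K.~Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. 88 (1988), 69--84.
\bibitem{B} P.~Bizeul, \emph{Optimal $MM^*$ bounds for convex bodies}, arXiv:2607.29458.
\bibitem{BK} P.~Bizeul and B.~Klartag, \emph{Distances between non-symmetric convex bodies: optimal bounds up to polylog}, arXiv:2510.20511.
\bibitem{BM} J.~Bourgain and V.~D.~Milman, \emph{New volume ratio properties for convex symmetric bodies in $\R^n$}, Invent. Math. 88 (1987), 319--340.
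\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou, \emph{Geometry of Isotropic Convex Bodies}, Math. Surveys Monogr. 196, Amer. Math. Soc., 2014.
\bibitem{CK} Y.~Chen and B.~Klartag, \emph{Digesting the proof of the sharp thin-shell inequality}, arXiv:2607.23307.
\bibitem{E} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.
\bibitem{EL} R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave vector via thin-shell estimates}, Lecture Notes in Math. 2116, Springer, 2014, 107--122.
\bibitem{G} E.~D.~Gluskin, \emph{Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces}, Math. USSR-Sb. 64 (1989), 85--96.
\bibitem{K} B.~Klartag, \emph{Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets}, J. Geom. Anal. 28 (2018), 2008--2027.
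\bibitem{KM} B.~Klartag and V.~D.~Milman, \emph{Geometry of log-concave functions and measures}, Geom. Dedicata 112 (2005), 169--182.
\bibitem{L} B.~Letwin, \emph{The KLS constant is $O(\log^{1/4}n)$}, arXiv:2607.24164.
\bibitem{Le} D.~R.~Lewis, \emph{Ellipsoids defined by Banach ideal norms}, Mathematika 26 (1979), 18--29.
\bibitem{MP} V.~D.~Milman and A.~Pajor, \emph{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. 152 (2000), 314--335.
\bibitem{PP} G.~Paouris and R.~Pathak, \emph{Optimal mean width and metric entropy estimates for convex bodies}, arXiv:2607.29522.
\bibitem{P} C.~M.~Petty, \emph{Centroid surfaces}, Pacific J. Math. 11 (1961), 1535--1547.
\bibitem{RS} C.~A.~Rogers and G.~C.~Shephard, \emph{The difference body of a convex body}, Arch. Math. 8 (1957), 220--233.
\bibitem{R} M.~Rudelson, \emph{Sections of the difference body}, Discrete Comput. Geom. 23 (2000), 137--146.
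\bibitem{T} N.~Tziotziou, \emph{Sections and projections of the outer and inner regularizations of a convex body}, arXiv:2511.02974.
\bibitem{V} B.-H.~Vritsiou, \emph{Regular ellipsoids and a Blaschke--Santal\'o-type inequality for projections of non-symmetric convex bodies}, J. Funct. Anal. 286 (2024).
\end{thebibliography}

\end{document}
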